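\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{eg}{Example}
\newcommand{\vol}{\operatorname{vol}}

\title{The optimal Cheeger bound for the second smallest eigenvalue of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the second smallest normalized adjacency eigenvalue of a finite connected graph with edge-expansion $h$ lies at distance at least $h^2/2$ from $-1$. Thus Cheeger's inequality holds at the bottom of the spectrum with the same constant as at the top. The constant $1/2$ is attained by the triangle and is also optimal as $h\to0$. Earlier results of Li and Liu and of Ding, Hu, Liu and Zhou give $(\sqrt3-1)^2/8$ and $1/8$. We also strengthen the latter authors' comparison of the $k$-th eigenvalues from the two ends of the spectrum, and we derive improved estimates for vertex-transitive graphs.
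\end{abstract}

\section{Introduction}

The expansion of a graph controls the top of its spectrum, and it is natural to ask how well it controls the bottom. Let $G=(V,E)$ be a finite connected simple graph with $n\geq2$ vertices, and let
$$-1\leq\mu_n\leq\mu_{n-1}\leq\dots\leq\mu_2<\mu_1=1$$
be the eigenvalues of its normalized adjacency matrix. The Cheeger inequality \cite{AM,Alon,Dod} states that $1-\mu_2\geq h^2/2$, where $h$ is the edge-expansion. No such bound holds for $1+\mu_n$, which vanishes on bipartite graphs. Our main result is that $\mu_n$ is the only exception.

\begin{theorem}\label{main}
Every finite connected graph satisfies
\begin{equation}\label{eq:main}
1+\mu_{n-1}\geq\frac{h^2}{2}.
\end{equation}
Equality holds for the triangle, and there are graphs with $h\to0$ and $(1+\mu_{n-1})/h^2\to1/2$.
\end{theorem}

For graphs with symmetry, this bounds the smallest eigenvalue as well.

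\begin{corollary}\label{cor:vt}
A finite, connected, non-bipartite, vertex-transitive graph of degree $d$ satisfies
$$1+\mu_n\geq\min\left\{\frac2d,\frac{h^2}{2}\right\}.$$
\end{corollary}

Estimates of this kind originate with Breuillard, Green, Guralnick and Tao \cite[Proposition E.1]{BGGT}, who showed that non-bipartite Cayley expanders are two-sided expanders. Explicit versions are given in \cite{Bis,MRT,Saha,HL}. For general graphs, a bound $1+\mu_{n-1}\geq Ch^2$ with an unspecified constant follows from the higher order dual Cheeger inequalities \cite{Liu}. Li and Liu \cite[Theorem 1]{LL} proved
\begin{equation}\label{eq:LL}
1+\mu_{n-1}\geq\frac{(1-\mu_2)^2}{2h^2}\left(\sqrt{1+\frac{h^2}{1-\mu_2}}-1\right)^2,
\end{equation}
and deduced (\ref{eq:main}) and Corollary \ref{cor:vt} with $(\sqrt3-1)^2/8\approx0.067$ in place of $1/2$. The right side of (\ref{eq:LL}) equals $\frac{h^2}{2}\bigl(1+\sqrt{1+h^2/(1-\mu_2)}\bigr)^{-2}$, so (\ref{eq:main}) improves it by a factor greater than $4$ on every graph.

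The strongest earlier result known to us is due to Ding, Hu, Liu and Zhou \cite{DHLZ}, who proved for every $k$ that
\begin{equation}\label{eq:DHLZ}
\mu_{n-k+1}\geq-\sqrt{\frac{1+\mu_k}{2}},\qquad\text{and hence}\qquad1+\mu_{n-k+1}\geq\frac{1-\mu_k}{4}.
\end{equation}
With the Cheeger inequality this gives $1+\mu_{n-1}\geq h^2/8$. The constants in both steps of that deduction are optimal, so (\ref{eq:main}) needs a different argument. For $k=2$, the linear bound in (\ref{eq:DHLZ}) remains better than (\ref{eq:main}) on graphs with $1-\mu_2>2h^2$. Our second result strengthens (\ref{eq:DHLZ}) itself.

\begin{theorem}\label{second}
For every finite connected graph and every $2\leq k\leq n$,
\begin{equation}\label{eq:second}
\frac{\mu_{n-k+1}+\mu_{n-k+2}}{2}\geq-\sqrt{\frac{1+\mu_k}{2}}.
\end{equation}
For each $k$, equality holds for some connected graph.
\end{theorem}

The case $k=2$ of (\ref{eq:second}) is contained in the partial sum inequality of \cite{DHLZ}. The general case refines their topological argument.

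The proof of Theorem \ref{main} runs as follows. The papers \cite{LL,DHLZ} multiply eigenfunctions together. We instead multiply a single function from the two lowest eigenspaces by the sign function of a maximum cut, and choose it so that the product has median zero. Since a maximum cut contains at least half of every edge boundary, this constrains the level sets of all volumes, including those larger than half of the graph. We then sort the cut and uncut edges separately and weight each edge by its position. Following level sets of all volumes is in the spirit of Lov\'asz and Simonovits \cite{LS}. What remains is an elementary problem, the construction of two step functions.

\section{Preliminaries}

Let $A$ and $D$ be the adjacency and degree matrices of $G$, and let $d_u$ be the degree of $u$. The normalized adjacency matrix $P=D^{-1}A$ is self-adjoint for the inner product $\langle f,g\rangle=\sum_uf(u)\overline{g(u)}d_u$, whose norm we write as $\Vert\cdot\Vert_2$. For real $f$,
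\begin{equation}\label{eq:form}
\langle f,(I+P)f\rangle=\sum_{\{u,v\}\in E}(f(u)+f(v))^2.
\end{equation}
For $S\subset V$, let $\vol(S)=\sum_{u\in S}d_u$, and let $\partial S$ be the set of edges with exactly one end in $S$. The edge-expansion is
$$h=\min_{\emptyset\neq S\neq V}\frac{|\partial S|}{\min\{\vol(S),\vol(V\setminus S)\}}\in(0,1].$$
We write $z_+=\max\{z,0\}$ and fix the notation
$$r=1-h,\qquad\kappa=\frac{h}{1+h},$$
$$\delta(x)=\min\left\{(2x-1)_+,\frac x2\right\},\qquad\beta(x)=\bigl((2+h)x-2\bigr)_+.$$
Thus $\delta(x)$ equals $0$ on $[0,\frac12]$, $2x-1$ on $[\frac12,\frac23]$, and $x/2$ on $[\frac23,1]$.

A \emph{weight} is a step function $p:(0,\infty)\to[0,1]$. We put
$$\Phi_p(z)=\int_0^zp,\qquad\Psi_p(z)=\int_0^z\frac{p}{1-p}.$$

\begin{lemma}\label{lem:sort}
Let $(a_i,b_i)$ be finitely many pairs of nonnegative numbers, and let $\omega>0$. Put $Z(t)=\omega\,\#\{i:a_i>t\}$ and $z(t)=\omega\,\#\{i:b_i>t\}$. If $p$ is a weight with $p<1$ on $(0,z(0)]$, then
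$$\omega\sum_i(a_i-b_i)^2\geq\int_0^\infty\bigl(\Phi_p(Z(t))-\Psi_p(z(t))\bigr)\,2t\,dt.$$
\end{lemma}

\begin{proof}
By the rearrangement inequality, sorting both sequences in decreasing order does not increase the left side. View the sorted sequences as step functions $a,b$ on $(0,\infty)$, with steps of length $\omega$, extended by zero. Where $p<1$ we have
$$(a-b)^2-pa^2+\frac{p}{1-p}b^2=\frac{((1-p)a-b)^2}{1-p}\geq0.$$
Where $p=1$ we have $b=0$ and $(a-b)^2=pa^2$. Integrate, writing $a^2=\int_0^a2t\,dt$ and $b^2=\int_0^b2t\,dt$.
\end{proof}

For Theorem \ref{second} we need the following form of the Borsuk--Ulam theorem.

\begin{theorem}[Dold \cite{Dold}]\label{dold}
If a nontrivial finite group acts freely on spheres $S^a$ and $S^b$ with $a>b$, then there is no continuous equivariant map $S^a\to S^b$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Fix $\chi:V\to\{\pm1\}$ maximizing the number of edges $\{u,v\}$ with $\chi(u)\neq\chi(v)$. We call these edges \emph{cut} and the others \emph{uncut}. Changing the sign of $\chi$ on a set $S$ cannot enlarge the cut, which gives the classical fact that
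\begin{equation}\label{eq:maxcut}
\text{at least half of the edges of every boundary $\partial S$ are cut.}
\end{equation}

\begin{lemma}\label{lem:median}
Every two-dimensional space of real functions on $V$ contains a function $f\neq0$ such that $\{\chi f>0\}$ and $\{\chi f<0\}$ both have volume at most $\vol(V)/2$.
\end{lemma}

\begin{proof}
In the unit circle of the space, consider the set $O$ of those $f$ with $\vol\{\chi f>0\}>\vol(V)/2$. The sets $O$ and $-O$ are open and disjoint. As the circle is connected, they cannot cover it.
\end{proof}

Fix such an $f$. For $t\geq0$ let
$$S_\pm=\{\pm\chi f>t\},\qquad S=S_+\cup S_-,\qquad x=\vol(S)/\vol(V).$$
The edges meeting $S$ fall into six classes. The table names the size of each class divided by $|E|$. All these quantities depend on $t$.
\begin{center}
\begin{tabular}{l|ccc}
 & inside $S_+$ or inside $S_-$ & between $S_+$ and $S_-$ & in $\partial S$\\ \hline
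cut & $y$ & $e_1$ & $c_1$\\
uncut & $e_2$ & $m$ & $c_2$
\end{tabular}
\end{center}
Among the edges inside $S$, the function $f$ changes sign along those counted by $y$ and $m$, and keeps its sign along those counted by $e_1$ and $e_2$. Put
$$Y=y+c_1+2e_1+e_2,\qquad M=m+c_2+e_2.$$

\begin{lemma}\label{lem:count}
For every $t\geq0$ we have $Y+M=2x-y-m$, $Y\geq x$, $2(e_1+e_2)\geq\beta(x)$, and
\begin{equation}\label{eq:constraints}
y\leq rx,\qquad y+m\leq rx+h\delta(x).
\end{equation}
\end{lemma}

\begin{proof}
Counting degrees in $S$ gives $2x=Y+y+M+m$. Applying (\ref{eq:maxcut}) to $S_+$ and $S_-$ gives $c_1+2e_1\geq c_2+2m$, that is, $Y\geq y+M+m$. Hence $Y\geq x$. Since $M\geq m$, we also get $y+2m\leq x$.

A set $T$ contains exactly $(\vol(T)-|\partial T|)/2$ edges. For $T=S_\pm$ we have $|\partial T|\geq h\vol(T)$, and so $y\leq rx$. For $T=S$ we obtain
$$y+m\leq x-h\min\{x,1-x\}=rx+h(2x-1)_+.$$
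Moreover $y+m\leq(x+y)/2\leq rx+hx/2$. This proves (\ref{eq:constraints}).

Finally, the six entries of the table add up to $2x-y-m-e_1-e_2$, which is at most $1$. Therefore $e_1+e_2\geq(1+h/2)x-1$.
\end{proof}

The next lemma does not involve the graph. It is proved in Section \ref{sec:weights}.

\begin{lemma}\label{lem:weights}
For every $h\in(0,1]$ there are weights $p\geq\kappa\geq q$, with $p<1$ on $(0,r]$, such that
\begin{equation}\label{eq:weights}
\Phi_p(x)-\Psi_p(y)+\Phi_q(x-y-m)-\Psi_q(m)+\beta(x)\geq h^2x
\end{equation}
for all $x\in[0,1]$ and $y,m\geq0$ satisfying (\ref{eq:constraints}).
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{lem:median} to the span of two orthogonal eigenfunctions for $\mu_n$ and $\mu_{n-1}$. We form two lists of pairs. Given an edge $\{u,v\}$, let $a\geq b$ be the numbers $|f(u)|,|f(v)|$. Call the first list the \emph{home} of the edge if the edge is cut, and the second list its home otherwise.
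\begin{itemize}
\item If $f(u)f(v)\leq0$, put $(a,b)$ in its home. Here $(f(u)+f(v))^2=(a-b)^2$.
\item If $f(u)f(v)>0$, put $(a,0)$ in its home and $(b,0)$ in the first list. Here $(f(u)+f(v))^2\geq a^2+b^2+2b^2$.
\end{itemize}
With $\omega=1/|E|$, the counting functions $(Z,z)$ of Lemma \ref{lem:sort} are $(Y,y)$ for the first list and $(M,m)$ for the second. The extra terms $2b^2$, multiplied by $\omega$, add up to $\int_0^\infty2(e_1+e_2)\,2t\,dt$.

Take $p,q$ from Lemma \ref{lem:weights}. Since $y\leq r$, we may apply Lemma \ref{lem:sort} with $p$ to the first list and with $q$ to the second. Together with (\ref{eq:form}) this gives
$$\frac{\langle f,(I+P)f\rangle}{|E|}\geq\int_0^\infty\bigl(\Phi_p(Y)-\Psi_p(y)+\Phi_q(M)-\Psi_q(m)+2(e_1+e_2)\bigr)\,2t\,dt.$$
Because $p\geq\kappa\geq q$ and $Y\geq x$,
$$\Phi_p(Y)+\Phi_q(M)\geq\Phi_p(x)+\Phi_q(M+Y-x)=\Phi_p(x)+\Phi_q(x-y-m).$$
By Lemmas \ref{lem:count} and \ref{lem:weights}, the integral is therefore at least
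$$h^2\int_0^\infty x\cdot2t\,dt=\frac{h^2\Vert f\Vert_2^2}{2|E|}.$$
As $\langle f,(I+P)f\rangle\leq(1+\mu_{n-1})\Vert f\Vert_2^2$, inequality (\ref{eq:main}) follows.

The triangle has $h=1$ and $\mu_{n-1}=-1/2$. The last assertion is shown by the following example.
\end{proof}

\begin{eg}\label{eg}\rm
Fix an integer $s\geq4$. Put $\vartheta=s^2/(s+1)^2$ and $\eta=(1-\vartheta)/(1+\vartheta)\leq1/4$. Take disjoint sets $L_0,\dots,L_N$ with $|L_j|=s^j(s+1)^{N-j}$ for $j\geq1$, and join each vertex of $L_{j-1}$ to each vertex of $L_j$. The numbers $w_j=|L_{j-1}||L_j|$ satisfy $w_{j+1}=\vartheta w_j$ for $2\leq j<N$, and we take $L_0$ so large that $w_1\geq2\sum_{j\geq2}w_j$. Then $V_j=L_j\cup\dots\cup L_N$ has volume at most $2w_1$ for $j=1$, and at most $w_j/\eta$ for $j\geq2$.

Let $S$ contain a fraction $\sigma_j$ of $L_j$. Passing to the complement, we may assume $\sigma_1\leq1/2$. The number of edges of $\partial S$ between $L_{j-1}$ and $L_j$ is $b_j=w_j(\sigma_{j-1}+\sigma_j-2\sigma_{j-1}\sigma_j)$. So $b_j\geq w_j|\sigma_j-\sigma_{j-1}|$ and $b_1\geq w_1\max\{\sigma_1,\sigma_0/2\}$. Therefore
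$$\vol(S)=w_1\sigma_0+\sigma_1\vol(V_1)+\sum_{j\geq2}(\sigma_j-\sigma_{j-1})\vol(V_j)\leq4b_1+\frac1\eta\sum_{j\geq2}b_j\leq\frac{|\partial S|}{\eta}.$$
Thus $h\geq\eta$.

Now let $g=\vartheta^{-j/2}$ on $L_j$ for $\ell$ consecutive indices $j$ in $\{2,\dots,N-1\}$, and $g=0$ elsewhere. Then $\langle g,Pg\rangle=(1-1/\ell)\sqrt{1-\eta^2}\,\Vert g\Vert_2^2$. Two such functions with disjoint, non-adjacent supports show that $\mu_2\geq\sqrt{1-\eta^2}-o(1)$ as $N\to\infty$. The graph is bipartite, so $1+\mu_{n-1}=1-\mu_2$. Letting $N\to\infty$ and then $s\to\infty$, we get $h\to0$ and $(1+\mu_{n-1})/h^2\to1/2$.
\end{eg}

\begin{remark}\rm
Theorem \ref{main} determines the best constant. We do not determine the exact infimum of $1+\mu_{n-1}$ over graphs with edge-expansion at least a given $\eta\in(0,1)$. For the values of $\eta$ in Example \ref{eg}, it lies between $\eta^2/2$ and $1-\sqrt{1-\eta^2}$.
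\end{remark}

\section{Proof of Lemma \ref{lem:weights}}\label{sec:weights}

We treat three ranges of $h$. In the two ranges below $4/7$ we take $q\equiv\kappa$, so that $q/(1-q)=h$. Using (\ref{eq:constraints}) and the identity $2\kappa-(\kappa+h)r=h^2$, we see that (\ref{eq:weights}) then follows from
\begin{equation}\label{eq:goal}
H(x)+\beta(x)\geq0\qquad(0\leq x\leq1),
\end{equation}
where
$$H(x)=\int_0^x(p-\kappa)-\int_0^{rx}\left(\frac{p}{1-p}-h\right)-h\kappa(2+h)\delta(x).$$
For $x>2/3$, away from finitely many points,
\begin{equation}\label{eq:slope}
H'(x)=p(x)-\frac{r\,p(rx)}{1-p(rx)}-ch^2,\qquad c=\frac{2+3h}{2+2h}\leq1+\frac h2.
\end{equation}
Each quadratic polynomial declared positive below has negative discriminant.

\subsection{The range $0<h\leq1/3$}

For $j\in\mathbb Z$ put $x_j=\frac23r^{-j}$ and $I_j=(x_{j-1},x_j]$. The interval $I_j$ has length $hx_j$, and $rI_j=I_{j-1}$. Let $N\geq1$ be the largest index with $x_N\leq1$, so that $x_{N-1}\leq r<x_N$. We let $p=p_j$ on $I_j\cap(0,r]$ and $p=1$ on $(r,\infty)$, with $p_j$ defined as follows.

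For $0\leq j\leq N$ put
$$p_j=\frac{h}{U_j+h},\qquad U_j=(1-x_j)+\gamma(1-x_j)^2,\qquad\gamma=\frac{(1-7h)_+}{4},$$
except that $U_0=\frac12-\frac23h$ when $h>1/4$. For $j\leq0$ write $p_j=\kappa(1+\pi_j)$, so that $\pi_0=(1-U_0)/(U_0+h)$. The numbers $\pi_j\in[0,1/h)$ with $j<0$ are chosen in Step 1, and they vanish when $x_j\leq1/2$. Then $p\geq\kappa$, and $p<1$ on $(0,r]$.

\medskip\noindent\emph{Step 1: $H\geq0$ on $[0,2/3]$.}
The function $\delta$ is convex on $[0,2/3]$, so $H$ is concave on each $I_j$ with $j\leq0$. It suffices to check the points $x_j$. With $w_j=(x_j-\frac12)_+$, summation gives
$$\frac{H(x_j)}{h\kappa}=x_j\pi_j-R_j-(4+2h)w_j,\qquad R_j=\sum_{i<j}hx_i\,\frac{\pi_i(2+h+\pi_i)}{1-h\pi_i}.$$
In particular, $H(x_0)\geq0$ is equivalent to
\begin{equation}\label{eq:node}
\pi_0\geq1+\tfrac h2+\tfrac32R_0.
\end{equation}

(a) Let $1/4<h\leq1/3$. Then $x_{-1}<1/2$ and $R_0=0$. Since $\pi_0=(3+4h)/(3+2h)\geq1+h/2$, we have (\ref{eq:node}).

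(b) Let $1/7\leq h\leq1/4$. Then $x_{-2}<1/2$. Choose
$$\pi_{-1}=\frac{(2+h)(1-4h)}{2r}\leq\frac32(1-4h),$$
which makes $H(x_{-1})=0$. In this range $h\pi_{-1}<1/10$ and
$$(2+h)(2+h+\pi_{-1})\leq(2+h)(\tfrac72-5h)\leq6.$$
Hence $\frac32R_0\leq\frac{10}{3}h(1-4h)$. Write $h=\frac14-\xi$. By convexity, $\pi_0=2/(1+3h)\geq\frac87+\frac{19}{10}\xi$. Therefore
$$\pi_0-1-\tfrac h2-\tfrac32R_0\geq\tfrac1{56}-\tfrac{14}{15}\xi+\tfrac{40}{3}\xi^2>0.$$

(c) Let $h<1/7$. Choose $\pi_j=10rw_j$ for $j<0$. The intervals $[\frac{2r}{2-h}x_i,\frac{2}{2-h}x_i]$ are consecutive, with midpoints $x_i$ and lengths $hx_i/(1-h/2)$. For $j\leq0$ we have $x_j\geq4w_j$, so those with $i<j$ lie to the left of $\frac12+(1-2h)w_j$. The function $(x-\frac12)_+^\ell$ is convex for $\ell=1,2$, and Jensen's inequality on these intervals yields
$$\sum_{i<j}hx_iw_i^\ell\leq\left(1-\frac h2\right)\frac{((1-2h)w_j)^{\ell+1}}{\ell+1}.$$
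Since all $w_i\leq1/6$ for $i\leq0$, we obtain $R_j\leq24\rho w_j^2$, where
\begin{align*}
\rho&=\frac{r(1-2h)^2}{1-\frac53hr}\left(\frac5{12}+\frac{25}{108}r(1-2h)\right)\\
&\leq\left(1-\frac43h\right)(1-2h)\left(\frac5{12}+\frac{25}{108}r(1-2h)\right).
\end{align*}
Here we used $r(1-\frac23h)\leq1-\frac53hr$ and $1-2h\leq(1-\frac23h)(1-\frac43h)$. The last expression is a sum of products of positive decreasing affine functions, so it is convex on $[0,1/7]$. Its values at the endpoints are $\frac{35}{54}<\frac23$ and $\frac{85}{147}\cdot\frac{985}{1764}<0.323<\frac{34}{105}$. Consequently
$$\rho\leq\tfrac23-\tfrac{12}{5}h.$$

For $j<0$ it remains to check that $10r(\frac12+w)-24\rho w\geq4+2h$ for $0\leq w\leq1/6$. At $w=0$ this says $h\leq1/7$, and at $w=1/6$ it says $\rho\leq\frac23-\frac{13}{6}h$. Both hold. For $j=0$ we have $\frac32R_0\leq\rho$, so (\ref{eq:node}) follows from
$$\pi_0=\frac{23+7h}{13+29h}\geq\frac53-\frac{19}{10}h.$$
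This inequality is equivalent to $40-499h+1653h^2\geq0$, which holds.

\medskip\noindent\emph{Step 2: $H\geq0$ on $[2/3,x_N]$.}
We claim that
\begin{equation}\label{eq:step}
\frac1{U_j+h}-\frac r{U_{j-1}}\geq ch\qquad(1\leq j\leq N).
\end{equation}
If $h>1/4$, then $N=1$ and the left side equals
$$\frac{3r(1-4h+6h^2)}{(1-3h^2)(3-4h)}\geq\frac{2\cdot\frac13}{13/8}>\frac7{18}\geq ch.$$
If $h\leq1/4$, put $\tau=1-x_{j-1}\leq1/3$. Since $r(1-x_j)=\tau-h$, we have
$$\frac rh\bigl(U_{j-1}-r(U_j+h)\bigr)=h(r-\gamma)+\gamma(2\tau-\tau^2)\geq\bigl(9h(r-\gamma)+5\gamma\bigr)\tau^2$$
and $rU_{j-1}(U_j+h)\leq(1+\gamma/3)^2\tau^2$. So (\ref{eq:step}) follows from
$$9h(r-\gamma)+5\gamma\geq(1+h/2)(1+\gamma/3)^2.$$
For $1/7\leq h\leq1/4$ this reads $9h(1-h)\geq1+h/2$, which holds at both endpoints and hence throughout. For $h<1/7$ the left side is $\frac54-2h+\frac{27}{4}h^2$, and the right side is at most $13(13-7h)/144$. The difference of these is $(11-197h+972h^2)/144>0$.

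By (\ref{eq:slope}) and (\ref{eq:step}), $H'\geq p-p_j\geq0$ on $I_j$ for $1\leq j\leq N$. Hence $H\geq0$ up to $x_N$. Moreover, since $p=1$ on $(r,x_N]$,
$$H(x_N)\geq(x_N-r)(1-p_N).$$

\medskip\noindent\emph{Step 3: $H+\beta\geq0$ on $[x_N,1]$.}
We may assume $x_N=1-\xi h$ with $0<\xi<1$. As $U_N\geq\xi h$, we have $1-p_N\geq\xi/(1+\xi)$ and $p_N/(1-p_N)\leq1/\xi$. Also $ch^2\leq h$. Thus (\ref{eq:slope}) gives $H'\geq-r(1-\xi)/\xi$ on $(x_N,1)$, and
$$H(x)+\beta(x)\geq(1-\xi)\left(\frac{h\xi}{1+\xi}-\frac r\xi(x-x_N)\right)+\beta(x).$$
The right side is nonnegative at $x_N$. It is nonnegative at $1$, because $\beta(1)=h$. Its only possible break point is $1-\xi_0h$, where $\xi_0=1/(2+h)$, and this lies in $[x_N,1]$ only if $\xi\geq\xi_0$. The value there has the sign of
$$\xi^2-r(\xi-\xi_0)(1+\xi)=h\xi(\xi-r\xi_0)+r\xi_0(1-\xi)\geq0.$$
This proves (\ref{eq:goal}).

\subsection{The range $1/3\leq h\leq4/7$}

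Let $p=\kappa$ on $(0,\frac23r]$, $p=\frac{1+h}{2+h}$ on $(\frac23r,r]$, and $p=1$ on $(r,\infty)$. For $x\leq2/3$,
$$(1+h)(2+h)H(x)=(x-\tfrac23r)_++(1+h)(x-r)_+-h^2(2+h)^2(2x-1)_+.$$
This is nonnegative on $[0,1/2]$.

For $x>2/3$, formula (\ref{eq:slope}) gives $H'=-h^3/(2+2h)$. So on $[2/3,1]$ the function $H+\beta$ is smallest at $x=2/(2+h)$, where
$$3(1+h)(2+h)H(x)=4h-1-h^2-5h^3.$$
The right side is concave in $h$, and it equals $1/27$ at $h=1/3$ and $9/343$ at $h=4/7$. Hence (\ref{eq:goal}) holds on $[2/3,1]$.

Inside $(1/2,2/3)$ the only possible break point of $H$ is $x=r$. There we need $r\geq3h^2(1-2h)(2+h)^2$. Writing $h=\frac13+\xi$, we have $3h^2(1-2h)\leq\frac19-3\xi^2$, and therefore
$$r-3h^2(1-2h)(2+h)^2\geq\frac23-\xi-\frac19\left(\frac73+\xi\right)^2+\frac{49}{3}\xi^2=\frac{5-123\xi+1314\xi^2}{81}>0.$$
This proves (\ref{eq:goal}).

\subsection{The range $4/7\leq h\leq1$}

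Put $\zeta=2r/(2+h)\leq1/3$ and
$$p=\begin{cases}\kappa&\text{on }(0,\zeta],\\1-r/3&\text{on }(\zeta,r],\\1&\text{on }(r,\infty),\end{cases}
\qquad
q=\begin{cases}\kappa&\text{on }(0,h\zeta],\\r/3&\text{on }(h\zeta,\infty).\end{cases}$$
On $(\zeta,r]$ we have $p/(1-p)=(2+h)/r$, so $y\leq rx$ implies $\Psi_p(y)\leq hy+\beta(x)$. On $(h\zeta,\infty)$ we have $q/(1-q)=\zeta/2$. Writing $\delta$ for $\delta(x)$, we get from (\ref{eq:constraints}) that
\begin{align*}
hy+\Psi_q(m)&=\tfrac\zeta2(y+m)+(h-\tfrac\zeta2)\bigl(y+\min\{m,h\zeta\}\bigr)\\
&\leq hrx+\tfrac{h\zeta}{2}\delta+h(h-\tfrac\zeta2)\min\{\delta,\zeta\}.
\end{align*}
Also $x-y-m\geq h(x-\delta)$. Thus (\ref{eq:weights}) follows once we show that
$$L(x):=\Phi_p(x)+\Phi_q\bigl(h(x-\delta)\bigr)-hx-\tfrac{h\zeta}{2}\delta-h(h-\tfrac\zeta2)\min\{\delta,\zeta\}\geq0.$$
For $x\leq\zeta$ we have $L(x)=0$. For $x\geq\zeta$ we have $x-\delta\geq\min\{x,1/3\}\geq\zeta$, so
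$$L(x)=\int_\zeta^x(p-h)+\tfrac{hr}{3}(x-\delta-\zeta)-\tfrac{h\zeta}{2}\delta-h(h-\tfrac\zeta2)\min\{\delta,\zeta\}.$$
This is nonnegative for $x\leq1/2$, since $\delta=0$ and $p\geq h$ on $(\zeta,\infty)$. For $x\geq1/2$ the integral equals $r(x-\zeta)-hr\zeta/6$. The function $L$ is affine between $1/2$ and $x_*=(1+\zeta)/2$, where $\delta=\zeta$ and
$$L(x_*)=\frac{hr}{2+h}\left(\frac32-\frac r3+\frac{7h-4}{6}-2h\right)=\frac{hr^2}{2(2+h)}\geq0.$$
Beyond $x_*$, the bound $\delta'\leq2$ gives $L'\geq r\bigl(1-\frac h3-\frac{2h}{2+h}\bigr)\geq0$. This finishes the proof of Lemma \ref{lem:weights}.\qed

\section{Proof of Theorem \ref{second}}

The map $F\mapsto F^2/|F|$, inequality (\ref{eq:square}) below and the use of Theorem \ref{dold} are taken from \cite{DHLZ}; a related real construction appears in \cite{BHSV}. The new point is the choice of the equivariant map, which forces the real and imaginary parts of $F$ to be orthogonal and of equal norm.

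\begin{proof}[Proof of Theorem \ref{second}]
Choose a real orthonormal eigenbasis of $P$. Let $W$ be the complex span of its last $k$ vectors, and let $\Pi$ be the orthogonal projection onto the complex span of its first $k-1$ vectors. For a unit vector $F\in W$ put $\varrho=|F|$ and $g=F^2/|F|$, with $g=0$ where $F=0$. Both are unit vectors. Moreover $\Pi\varrho\neq0$, since $\varrho$ is not orthogonal to the constants. Define
$$\Theta(F)=\Vert\Pi\varrho\Vert_2^2\,\Pi g+\langle g,(I-\Pi)\varrho\rangle\,\Pi\varrho.$$
This map is continuous, and $\Theta(\omega F)=\omega^2\Theta(F)$ for each cube root of unity $\omega$. If it had no zero, then $\Theta/\Vert\Theta\Vert_2$ would be an equivariant map $S^{2k-1}\to S^{2k-3}$ for free actions of $\mathbb Z/3$. By Theorem \ref{dold} we can therefore fix $F$ with $\Theta(F)=0$.

Taking the inner product of $\Theta(F)$ with $\Pi\varrho$ gives $0=\langle g,\varrho\rangle=\sum_uF(u)^2d_u$. So $\sqrt2\,\mathrm{Re}\,F$ and $\sqrt2\,\mathrm{Im}\,F$ are orthonormal vectors in $W$, and Ky Fan's principle yields
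\begin{equation}\label{eq:average}
\langle F,PF\rangle\leq\frac{\mu_{n-k+1}+\mu_{n-k+2}}{2}.
\end{equation}
Next, $\Pi g$ and $\Pi\varrho$ are multiples of a single unit vector $e$ in the range of $\Pi$. As $g$ and $\varrho$ are orthonormal, Bessel's inequality gives
$$\Vert\Pi g\Vert_2^2+\Vert\Pi\varrho\Vert_2^2=|\langle g,e\rangle|^2+|\langle\varrho,e\rangle|^2\leq1.$$
Hence $\langle g,Pg\rangle+\langle\varrho,P\varrho\rangle\leq2\mu_k+(1-\mu_k)=1+\mu_k$.

Let $\theta_{uv}$ be the angle between $F(u)$ and $F(v)$. Summing over ordered pairs of adjacent vertices, we have $\sum\varrho(u)\varrho(v)\leq1$ and $\langle F,PF\rangle=\sum\varrho(u)\varrho(v)\cos\theta_{uv}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:square}
2\langle F,PF\rangle^2\leq\sum\varrho(u)\varrho(v)(\cos2\theta_{uv}+1)=\langle g,Pg\rangle+\langle\varrho,P\varrho\rangle.
\end{equation}
Thus $\langle F,PF\rangle\geq-\sqrt{(1+\mu_k)/2}$, which with (\ref{eq:average}) proves (\ref{eq:second}).

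For equality, take $k-1$ triangles sharing one vertex. The eigenvalues are $1$, then $1/2$ with multiplicity $k-2$, and $-1/2$ with multiplicity $k$. Both sides of (\ref{eq:second}) equal $-1/2$.
\end{proof}

\section{On non-bipartite vertex-transitive graphs}

We pass from $\mu_{n-1}$ to $\mu_n$ by the multiplicity argument of Li and Liu \cite{LL}.

\begin{proof}[Proof of Corollary \ref{cor:vt}]
If $\mu_n=\mu_{n-1}$, apply Theorem \ref{main}. Otherwise each automorphism sends a real eigenfunction $f$ for $\mu_n$ to $\pm f$, so by transitivity $|f|$ is constant. The eigenvalue equation at one vertex then shows that $1+\mu_n$ is an integer multiple of $2/d$. It is positive because the graph is connected and not bipartite.
\end{proof}

For many Cayley graphs the term $2/d$ can be dropped, and the Cheeger inequality becomes two-sided with no loss in the constant.

\begin{corollary}
Let $\Gamma$ be a nontrivial finite group with no subgroup of index $2$, for instance a group of odd order or a nonabelian simple group. Then every connected Cayley graph of $\Gamma$ satisfies
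$$\max_{2\leq i\leq n}|\mu_i|\leq1-\frac{h^2}{2}.$$
\end{corollary}

\begin{proof}
If $\mu_n$ were simple, then $\Gamma$ would act on its eigenspace through a homomorphism to $\{\pm1\}$. This homomorphism is trivial, so the eigenfunction would be constant, which is impossible. Hence $\mu_n=\mu_{n-1}$, and the claim follows from Theorem \ref{main} and the Cheeger inequality.
\end{proof}

\end{document}
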